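\documentclass[12pt]{amsart}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cer}{Cer}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\df}{\mathrm{def}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

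\title{Hyperelliptic type, isogenies, and the tropical Ceresa cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey proved that a tropical curve is of hyperelliptic type exactly when it has no $K_4$ or $L_3$ minor. For edge lengths linearly independent over $\Q$, we show that the same minors decide whether the Jacobian is a quotient of a hyperelliptic Jacobian, and whether a multiple of the Ceresa cycle can be deformed to zero. For arbitrary edge lengths, we determine the order of the Ceresa cycle modulo algebraic equivalence. This answers a question of Ritter in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems separate hyperelliptic Jacobians from other abelian varieties of dimension at least $3$. By Pirola \cite{Pirola}, a very general abelian variety is not a quotient of a hyperelliptic Jacobian. By Ceresa \cite{Ceresa}, a very general curve is not algebraically equivalent to its negative in its Jacobian. In tropical geometry one can ask on which graphs such statements hold.

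A tropical curve is of \emph{hyperelliptic type} if its polarized Jacobian is isomorphic to that of a hyperelliptic tropical curve. Corey \cite{Corey} proved that this happens if and only if the underlying graph has no $K_4$ or $L_3$ minor, where $L_3$ is a triangle with every edge doubled. Our main theorem shows that these minors obstruct much more than an isomorphism. Say that a tropical curve has \emph{independent lengths} if its edge lengths are linearly independent over $\Q$. Call a cycle \emph{deformation trivial} if it can be moved to zero in families over connected curves. It is \emph{algebraically trivial} if these curves can be taken compact.

\begin{mainthm}\label{thm:A}
Let $\Gamma$ be a tropical curve of genus at least $2$ with independent lengths. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is of hyperelliptic type.
\item The underlying graph $G$ has no $K_4$ or $L_3$ minor.
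\item $\Jac(\Gamma)$ is a quotient of the Jacobian of a hyperelliptic tropical curve of some genus.
\item The Ceresa cycle $\Cer(\Gamma)$ is deformation trivial.
\item Some nonzero multiple of $\Cer(\Gamma)$ is deformation trivial.
\end{enumerate}
If $G$ is $2$-connected and these conditions fail, then every homomorphism from a hyperelliptic Jacobian to $\Jac(\Gamma)$ is zero.
\end{mainthm}

Condition (3) ignores polarizations and allows isogenies. The implications from (1) to the other conditions hold for all lengths. Their converses need a hypothesis, since (3) and (5) hold for every curve with rational lengths.

The closest earlier results concern obstructions. Zharkov \cite{Zharkov} used a period to show that the Ceresa cycle of a generic $K_4$ is not algebraically trivial. As noted in \cite{Corradini}, his argument gives infinite order. Corey and Li \cite{CL} and Ritter \cite{Ritter} attached invariants of this kind to all graphs, and proved that they vanish exactly for hyperelliptic type. Amini, Corey and Monin \cite{ACM} defined a Ceresa class $\nu$ in an intermediate Jacobian $J$. These works leave open whether the cycle is trivial when an obstruction vanishes, and Ritter asks whether every curve not of hyperelliptic type has an algebraically nontrivial Ceresa cycle. The next theorem is an exact criterion with no hypothesis on the lengths. The subgroups $J_{\alg}\subset J_{\df}\subset J$, the period $\alpha$ and the group $\Pi$ are defined by linear algebra in Section~\ref{sec:class}.

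\begin{mainthm}\label{thm:B}
Let $\Gamma$ be any tropical curve of genus at least $2$, and let $m\in\Z$.
\begin{enumerate}
\item $m\Cer(\Gamma)$ is algebraically trivial if and only if $m\nu\in J_{\alg}$.
\item $m\Cer(\Gamma)$ is deformation trivial if and only if $m\nu\in J_{\df}$, and this holds if and only if $m\alpha\in\Pi$.
\end{enumerate}
If the edge lengths are rational, then the two conditions agree, and they hold for some $m\ne0$.
\end{mainthm}

For example, $K_4$ with one edge of length $2$ and five of length $1$ has an algebraically trivial Ceresa cycle. So the answer to Ritter's question is no. In the other direction, hyperelliptic type does not imply algebraic triviality. For independent lengths that property has a single excluded minor, the triangle with two doubled edges, which we write as $K_4/e$.

\begin{mainthm}\label{thm:C}
Let $\Gamma$ have genus at least $2$ and independent lengths. If its graph has no $K_4/e$ minor, then $\Cer(\Gamma)$ is algebraically trivial. Otherwise $\Cer(\Gamma)$ has infinite order modulo algebraic equivalence.
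\end{mainthm}

This should be compared with \cite[Example~7.7]{CEL}, where a topological Ceresa class is found to be nontrivial on a curve of hyperelliptic type. We do not obtain a criterion for condition (3) of Theorem~\ref{thm:A} that is valid for all lengths.

Section~\ref{sec:prelim} fixes notation and gives a linear map that realizes passage to a minor. Section~\ref{sec:quotients} treats quotients of hyperelliptic Jacobians. In Section~\ref{sec:cycles} we prove a Bloch formula for cycles on tropical tori, which is our means of constructing equivalences. It is used in Section~\ref{sec:order} to prove Theorem~\ref{thm:B}. The other two theorems are proved in Section~\ref{sec:minors}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical curves and tori}
A \emph{tropical curve} $\Gamma=(G,\ell)$ is a finite connected graph with positive edge lengths. Vertex weights play no role here, and we omit them. The curve is \emph{hyperelliptic} if its stable model has an isometric involution whose quotient is a tree. We use the following form of Corey's theorem.

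\begin{theorem}[{\cite[Theorem~4.5]{Corey}}]\label{thm:corey}
For $\Gamma$ of genus at least $2$, the following are equivalent: $\Gamma$ is of hyperelliptic type; $G$ has no $K_4$ or $L_3$ minor; $\Gamma$ is C1-equivalent to a hyperelliptic curve.
\end{theorem}

Here C1-equivalence is generated by contracting separating edges, and by contracting one edge of a separating pair while adding its length to the other.

A \emph{tropical torus} is a quotient $X=V/\Lambda$, where $N$ is a lattice of rank $g$, $V=\R\otimes N$, and $\Lambda\subset V$ is a second lattice. Put $M=N^\vee$. A \emph{homomorphism} is induced by a linear map respecting both lattices, and a \emph{quotient} is the target of a surjective homomorphism. Tensor products and symmetric and exterior powers of abelian groups, including $\R$, are taken over $\Z$.

Orient the edges of $G$. Let $N=H^1(G,\Z)$, and let $x_e\in N$ record the coefficient of $e$ in a cycle. The \emph{Jacobian} is the torus for which $\Lambda=H_1(G,\Z)$ is embedded by
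\[
\lambda\longmapsto\sum_e\ell_e\,x_e(\lambda)\,x_e .
\]
It carries the inner product $Q(\lambda,\lambda')=\sum_e\ell_ex_e(\lambda)x_e(\lambda')$, which restricts to the duality pairing on $\Lambda\times N$. It is the product of the Jacobians of the blocks of $G$. The $x_e$ represent the cographic matroid. So if $G$ is $2$-connected, they cannot be split into two nonempty sets with linearly independent spans.

Fix a base vertex $\flat$. The Abel--Jacobi map $\psi\colon\Gamma\to\Jac(\Gamma)$ sends $\flat$ to $0$ and traverses $e$ with velocity $x_e$. Put $C_n=(n\psi)_*\Gamma$ and $\Cer(\Gamma)=C_1-C_{-1}$.

\subsection{Families of cycles}
Cycles are balanced rational polyhedral complexes with integer weights of either sign. A \emph{PL function} is continuous and piecewise affine with integer slopes. We use intersection with Cartier divisors, its commutativity, and the projection formula, as in \cite{AR}.

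Let $S$ be a connected open subset of a compact metric graph without leaves. A \emph{family} over $S$ is a $2$-cycle $W$ on $X\times S$. Its fiber $W_s$ is its intersection with the Cartier divisor $X\times\{s\}$. At a vertex, this is the limit of the slices along any adjacent edge. The differences $W_s-W_{s'}$ generate the group of \emph{deformation trivial} $1$-cycles. Those with $S$ compact generate the group of \emph{algebraically trivial} $1$-cycles, as in \cite{Zharkov,GS}. Compactifying legs of $S$ at infinity gives nothing new: a family is then constant far out on each leg, so we may truncate the legs and double the curve.

We need two basic examples. On a Jacobian, translates of a cycle $Z$ are algebraically equivalent, by the family $Z+\psi(s)$ over $\Gamma$. Next, let $f$ be a PL function on a compact $2$-cycle $Z$. Its graph, balanced by downward facets, is a family over $\R$ with fibers $f\cdot Z$ for $s\ll0$ and $0$ for $s\gg0$. Doubling gives a family over a circle. Hence every pushforward of $f\cdot Z$ to $X$ is algebraically trivial.

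\subsection{The Ceresa class}\label{sec:class}
Let $X=\Jac(\Gamma)$. Define $\phi\colon\wedge^q\Lambda\otimes\wedge^rN\to\R\otimes\wedge^{q-1}\Lambda\otimes\wedge^{r+1}N$ by
\begin{equation}\label{eq:phi}
\phi(\lambda_1\wedge\dots\wedge\lambda_q\otimes\xi)=\sum_i(-1)^{i-1}\lambda_1\wedge\dots\widehat{\lambda_i}\dots\wedge\lambda_q\otimes\lambda_i\wedge\xi ,
\end{equation}
where the last $\lambda_i$ is viewed in $V$. Put
\[
J=(\Lambda\otimes\wedge^2N)_\R\big/\phi(\wedge^2\Lambda\otimes N),\qquad K=\ker\big(\phi\colon\Lambda\otimes\wedge^2N\to\R\otimes\wedge^3N\big).
\]
The real extension $\wedge^2V\otimes V\to V\otimes\wedge^2V$ of $\phi$ is the flip of the two factors on the kernel of the wedge map to $\wedge^3V$. It is $-2$ times the flip on the complementary copy of $\wedge^3V$. So it is invertible, and $J$ is a compact torus. Let $J_{\df}$ be the image of $K_\R$ in $J$. Let $J_{\alg}$ be the largest closed subtorus whose tangent space is spanned by elements of $K$.

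Choose a spanning tree $T$ and lift $\psi|_T$ to $V$, obtaining points $p_v$ with $p_\flat=0$. An edge $e\notin T$ from $e^-$ to $e^+$ has fundamental cycle $\lambda_e=p_{e^-}+\ell_ex_e-p_{e^+}$. Put
\[
\omega=\sum_{e\notin T}\lambda_e\otimes x_e,\qquad
\nu=\sum_{e\notin T}\lambda_e\otimes(p_{e^-}+p_{e^+})\wedge x_e,\qquad
\alpha=\sum_{e\notin T}p_{e^-}\wedge p_{e^+}\wedge x_e .
\]
The tensor $\omega$ is the identity of $N$, and $\phi(\omega)=0$. The class of $\nu$ in $J$ is the Ceresa class of \cite{ACM}. The element $\alpha$ is computed in $\Sym(\R)\otimes\wedge N$, so products of lengths are formal. In the same ring, let $\Pi$ be the group generated by all $\lambda\wedge\lambda'\wedge n$ with $\lambda,\lambda'\in\Lambda$ and $n\in N$. The class of $\alpha$ modulo $\Pi$ is a version of the period of \cite{Zharkov,Ritter}.

\subsection{Minors}
\begin{lemma}\label{lem:minor}
Let $\Gamma$ have independent lengths. Suppose that $G'$ is one of $K_4$, $L_3$, $K_4/e$ and is a minor of $G$, and give $G'$ any lengths. There are $\Q$-linear maps $\rho\colon\R\to\R$ and $\pi\colon N_\Q\to N'_\Q$ such that $\rho\otimes\pi$ sends $\Lambda$ to $\Lambda'$. For suitable spanning trees, the induced maps send $\omega,\nu,\alpha$ to $\omega',\nu',\alpha'$.
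\end{lemma}

\begin{proof}
Partition the vertices of $G$ into connected branch sets indexed by the vertices of $G'$. Any two vertices of $G'$ are adjacent. So there is a map $f\colon G\to G'$ that collapses the branch sets and sends the remaining edges onto the edges of $G'$. Orient edges compatibly, and let $k_e$ be the number of edges with the same image as a noncollapsed edge $e$.

Lift a cycle of $G'$ to $G$ by dividing the flow through each edge equally among its preimages, and closing up inside fixed spanning trees of the branch sets. Let $\pi$ be the transpose of this lifting, so that $\pi(x_e)=x_{f(e)}/k_e$ for noncollapsed $e$. Put $\rho(\ell_e)=k_e\ell'_{f(e)}$ for these edges and $\rho(\ell_e)=0$ for the others. Then $\rho\otimes\pi$ sends $\ell_ex_e$ to $\ell'_{f(e)}x_{f(e)}$ or to $0$, so it restricts to $f_*$ on $\Lambda$.

Form $T$ from the trees of the branch sets and one preimage of each edge of $T'$, and take $\flat'=f(\flat)$. Then $p_v$ maps to $p'_{f(v)}$. Also $\lambda_e$ maps to $\lambda'_{f(e)}$ if $f(e)$ is an edge outside $T'$, and to $0$ otherwise. Summing over the fibers of $f$ gives the claim for $\omega$ and $\nu$. It follows for $\alpha$ because $2\alpha$ is the image of $\nu$ under $\lambda\otimes v\wedge n\mapsto\lambda\wedge v\wedge n$.
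\end{proof}

We use the following notation for $L_3$. Orient its edges cyclically. The two edges of the $i$th pair have lengths $a_i,b_i$ and vectors $x_i,z-x_i$. Then $x_1,x_2,x_3,z$ is a basis of $N$, and $\Lambda$ has the basis
\begin{equation}\label{eq:L3}
\lambda_0=a_1x_1+a_2x_2+a_3x_3,\qquad\lambda_i=(a_i+b_i)x_i-b_iz\quad(i=1,2,3).
\end{equation}

\section{Quotients of hyperelliptic Jacobians}\label{sec:quotients}

A hyperelliptic curve in $X$ can be recorded by a tree in $V$, which we build from its leaves. Define the \emph{states} to be the smallest set of triples $(p,n,B)\in V\times N_\Q\times(\Lambda\otimes N)_\Q$ with the following properties.
\begin{itemize}
\item All $(p,0,0)$ are states, and so are all $(\lambda,n,\lambda\otimes n)$ with $\lambda\in\Lambda_\Q$.
\item (Sliding.) If $(p,n,B)$ is a state, so is $(p+tn,n,B)$ for $t\in\R$.
\item (Merging.) If $(p,n,B)$ and $(p,n',B')$ are states, so is $(p,n+n',B+B')$.
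\end{itemize}
By induction every state satisfies
\begin{equation}\label{eq:moment}
\phi(B)=p\wedge n .
\end{equation}

\begin{lemma}\label{lem:state}
If some hyperelliptic Jacobian has a nonzero homomorphism to $X$, then there is a state $(p,0,B)$ with $B\ne0$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the hyperelliptic curve, with involution $\tau$, subdivided so that no edge is flipped. Since $\Gamma'/\tau$ is a tree, $\tau$ has a fixed vertex and acts as $-1$ on $H_1(\Gamma')$. Using this vertex as base point, we get a nonconstant balanced map $h\colon\Gamma'\to X$ with $h\tau=-h$.

Choose a subtree $T'\subset\Gamma'$ mapping isomorphically to $\Gamma'/\tau$, and lift $h|_{T'}$ to $V$. Let $p_v$ be the position of a vertex $v$, and let $m_v$ be the sum of the velocities of the edges of $T'$ directed into $v$. If $v$ is not fixed, then $T'$ contains all edges at $v$, so $m_v=0$. If $v$ is fixed, then $2p_v\in\Lambda$.

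Root $T'$. The sum of the $m_v$ beyond an edge is its velocity, up to sign. So we may merge and slide from the leaves to the root, and obtain a state $(p,0,B)$ with $B=\sum p_v\otimes m_v$. In $V\otimes_\R V$ we have $B=\sum_e\ell'_e\,n_e\otimes n_e$, where $n_e$ is the velocity of the edge $e$ of $T'$. This is nonzero because $h$ is nonconstant.
\end{proof}

\begin{lemma}\label{lem:nostate}
For $K_4$ or $L_3$ with independent lengths, every state $(p,0,B)$ has $B=0$.
\end{lemma}

\begin{proof}
By independence, a cycle $\lambda\in\Lambda_\Q$ lies in $U_\R$, for a subspace $U\subset N_\Q$, only if $x_e\in U$ for all $e$ in its support. Call a state \emph{linear} if $B=\lambda\otimes n$ for some $\lambda\in\Lambda_\Q$. If also $n\ne0$, then $p\in\lambda+\R n$ by \eqref{eq:moment}.

For $K_4$, the vectors $x_e$ on the support of any nonzero cycle span $N_\Q$. When two linear states with $n,n'\neq0$ are merged, $\lambda-\lambda'$ lies in $\R n+\R n'$, and so $\lambda=\lambda'$. Hence all states are linear, which proves this case.

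For $L_3$, let $P_i=\Q x_i+\Q z$ and $R_i=\Q a_i+\Q b_i$. A cycle outside the span of $\lambda_1,\lambda_2,\lambda_3$ uses an edge of each pair. Therefore, if $U\ne N_\Q$ contains $z$ or has dimension at most $2$, then
\begin{equation}\label{eq:span}
\Lambda_\Q\cap U_\R\text{ is spanned by the }\lambda_i\text{ with }P_i\subset U .
\end{equation}
Say that a state has \emph{type $i$} if $B=\lambda\otimes n+\lambda_i\otimes m$, where $n,m$ is a basis of $P_i$. We may change $\lambda$ by a multiple of $\lambda_i$, adjusting $m$. By \eqref{eq:moment}, such a state satisfies
\begin{equation}\label{eq:typei}
(p-\lambda)\wedge n=\lambda_i\wedge m=r\,x_i\wedge z,\qquad 0\ne r\in R_i .
\end{equation}
In particular $p-\lambda\in(P_i)_\R$. Note also that any state with $B=\lambda\otimes n+\lambda_i\otimes m$ and $n,m\in P_i$ is linear or of type $i$. Indeed, if $n=0$, then $\lambda_i\wedge m=0$ forces $m=0$.

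It suffices to show that every state is linear or of some type $i$. Sliding preserves this property. Consider a merge of two such states, where we may assume $n,n'\ne0$. Let $U$ be $\Q n$ or $P_i$ according as the first state is linear or of type $i$, and define $U'$ likewise. Then $\lambda'-\lambda\in(U+U')_\R$.

\emph{Case 1: $\dim(U+U')\le2$.} By \eqref{eq:span}, either both states are linear and $\lambda=\lambda'$, or $U+U'=P_i$ and $\lambda'-\lambda\in\Q\lambda_i$ for some $i$. The merged state has the required form.

\emph{Case 2: $\dim(U+U')=3$.} We show that this is impossible. We may assume that the first state has type $i$. By \eqref{eq:span}, after changing $\lambda$ we have $\lambda'-\lambda=q\lambda_j$ with $q\in\Q$ and $j\ne i$. Here $j$ is the type of the second state if that state is not linear.

If the second state is linear, then $p-\lambda=q\lambda_j+tn'$ lies in $(P_i)_\R$ while $n'\notin P_i$. Hence $t\in R_j$. If it has type $j$, change $\lambda'$ so that $q=0$. Then $p-\lambda=tz$, and \eqref{eq:typei} for the second state gives $t\in R_j$. In both cases $p-\lambda\in R_j\otimes N$. This contradicts \eqref{eq:typei} for the first state, since $R_i\cap R_j=0$.
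\end{proof}

\begin{proposition}\label{prop:pirola}
Let $\Gamma$ be $2$-connected, with independent lengths and a $K_4$ or $L_3$ minor. Every homomorphism from a hyperelliptic Jacobian to $\Jac(\Gamma)$ is zero.
\end{proposition}

\begin{proof}
Otherwise there is a state $(p,0,B)$ with $B\ne0$. View $B$ as an endomorphism of $N_\Q$. Then $0=\phi(B)=\sum_e\ell_e\,x_e\wedge Bx_e$, so each $x_e$ is an eigenvector. By $2$-connectedness the eigenvalues agree, and $B$ is a nonzero multiple of $\omega$. Give the minor independent lengths. The maps of Lemma~\ref{lem:minor} send states to states and $\omega$ to $\omega'$. This contradicts Lemma~\ref{lem:nostate}.
\end{proof}

\section{Cycles on tropical tori}\label{sec:cycles}

\subsection{A Bloch formula}
In this subsection $X=V/\Lambda$, where $\Lambda$ may be any discrete subgroup. Let $\cA$ be the sheaf of affine functions with integer slopes, which has stalk $A=\R\oplus M$. Let $\cZ^c$ be the sheaf of cycles of codimension $c$.

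We use three facts about the ring $\PP(\Sigma)$ of integral piecewise polynomials on a unimodular fan; see \cite{Brion,KP} and \cite[\S3]{Francois}.
\begin{enumerate}
\item[(P1)] It is generated by conewise linear functions.
\item[(P2)] If $\Sigma$ is complete, then $\PP(\Sigma)$ is free over $\Sym M$. The map $f_1\cdots f_c\mapsto f_1\cdots f_c\cdot V$ identifies $\PP^c/M\cdot\PP^{c-1}$ with the group of codimension $c$ cycles on $\Sigma$.
\item[(P3)] The intersection of a sum of products of conewise linear functions with a fan cycle depends only on the piecewise polynomial that it defines.
\end{enumerate}

Let $\cP^k$ be the sheaf of functions with values in $\Sym^k\R$ that are locally sums of formal products of $k$ PL functions. Evaluation at a general point is injective on any finitely generated subgroup of $A$. So an element of $\Sym^kA$ is determined by its values on an open set, and the stalks of $\cP=\bigoplus\cP^k$ are
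\[
\cP_x=\Sym(\R)\otimes\varinjlim\nolimits_\Sigma\PP(\Sigma),
\]
where $\Sigma$ runs over complete unimodular fans. By (P2), $\cP_x$ is flat over $\Sym A$, and $\cP^c/\cA\cP^{c-1}=\cZ^c$. As $A$ is torsion free, for $c\ge1$ the Koszul complex gives an exact sequence
\begin{equation}\label{eq:resolution}
0\to\wedge^c\cA\to\wedge^{c-1}\cA\otimes\cP^1\to\dots\to\cA\otimes\cP^{c-1}\to\cP^c\to\cZ^c\to0 .
\end{equation}

\begin{lemma}\label{lem:global}
Let $k\ge1$, and let $F$ be a section of $\cP^k$ near a compact subset of $X$. On some neighborhood of that subset, $F$ is a sum of products of $k$ PL functions defined on all of $X$.
\end{lemma}

\begin{proof}
Cover the compact set by the interiors of finitely many small boxes on which $F$ is defined. For each box, take a nonnegative PL bump function attaining its maximum exactly on the box. Extend the coordinates of the box to global PL functions by truncating with a large multiple of this bump. Together these functions give a PL map $X\to\R^r$ that is injective on the union of the boxes. On each box, a coordinate projection is inverse to it.

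After subdividing, we are reduced to the following situation. There are finitely many nonempty rational polytopes $P_i\subset\R^r$ and elements $F_i\in\Sym^k(\R\oplus\Z^r)$, and the values of $F_i$ and $F_j$ agree on $P_i\cap P_j$. We must write the resulting function as a sum of products of PL functions on $\R^r$.

Let $R\subset\R$ be a nonzero finitely generated group containing the constants that occur in the $F_i$ and in inequalities defining the $P_i$. Put $\widetilde V=\Hom(R\oplus\Z^r,\R)$. Then $\R^r$ is the fiber of $\widetilde V\to\Hom(R,\R)$ over the inclusion $\iota\colon R\to\R$. The point $\iota$ lies on no rational hyperplane. The inequalities for $P_i$ define a rational cone $\widetilde P_i\subset\widetilde V$, and $F_i$ is an integral homogeneous polynomial on $\widetilde V$. Consider $\sigma=\widetilde P_i\cap\widetilde P_j$.

Suppose that $P_i\cap P_j\ne\emptyset$. The image of $\sigma$ in $\Hom(R,\R)$ is a rational cone containing $\iota$, so $\iota$ is an interior point. Hence the fiber meets the relative interior of $\sigma$. A rational linear form vanishing on $P_i\cap P_j$ therefore factors on $\sigma$ through a rational form vanishing at $\iota$, and so vanishes on $\sigma$. Thus evaluation at a general point of $P_i\cap P_j$ is injective on $(R\oplus\Z^r)/\sigma^\perp$. It follows that $F_i=F_j$ as polynomials on $\sigma$.

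Suppose that $P_i\cap P_j=\emptyset$. Then the image of $\sigma$ is a closed cone missing $\iota$, so it meets a small rational cone around $\iota$ only in $0$. Since $P_i$ is bounded, the part of $\sigma$ over this small cone is $\{0\}$.

So over a small rational cone around $\iota$, the $F_i$ glue to an integral piecewise polynomial on the union of the $\widetilde P_i$. Choose a complete unimodular fan in $\widetilde V$ having a subfan that subdivides these cones. Apply (P1), extend the conewise linear factors to the whole fan, and restrict them to the fiber $\R^r$.
\end{proof}

\begin{theorem}\label{thm:bloch}
For $c\ge1$, the connecting map $\delta\colon\cZ^c(X)\to H^c(X,\wedge^c\cA)$ of \eqref{eq:resolution} is surjective. If $X$ is compact, its kernel is generated by the cycles $f_1\cdots f_c\cdot X$, where the $f_i$ are PL functions on $X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:global}, $\cP^k$ is $c$-soft for $k\ge1$. Locally $\wedge^j\cA\otimes\cP^k$ is a filtered colimit of finite sums of copies of $\cP^k$, so it is also $c$-soft. Hence the middle terms of \eqref{eq:resolution} are acyclic, and $H^c(X,\wedge^c\cA)$ is the cokernel of $\cP^c(X)\to\cZ^c(X)$. For the kernel, apply Lemma~\ref{lem:global} to $X$ itself.
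\end{proof}

\subsection{The class of a cycle}\label{sec:koszul}
Now let $X$ be compact. In the exterior algebra $\wedge(\R\oplus N)$, whose product we write by juxtaposition, put
\[
\Omega_p=\bigoplus_{k\ge0}\wedge^k\R\otimes\wedge^{k+p}N .
\]
Call $k$ the \emph{level}. The terms of positive level are $\Q$-vector spaces. Elements $v\in V=\R\otimes N$ are central and nilpotent, so $V$ acts on $\Omega_p$ through multiplication by $e^v$. This makes $\Omega_p$ a local system on $X$. Its chains are chains on $V$ modulo the relations $(\sigma+\lambda)\otimes e^\lambda\xi=\sigma\otimes\xi$.

Given a $p$-cycle $Z$, lift each facet $\sigma$ to $V$, orient it, and choose $p_\sigma\in\sigma$. Let $n_\sigma\in\wedge^pN$ be its primitive orienting multivector times its weight. The product $e^{p_\sigma}n_\sigma$ does not depend on $p_\sigma$. So balancing gives a class
\[
\cl(Z)=\Big[\sum_\sigma\sigma\otimes e^{p_\sigma}n_\sigma\Big]\in H_p(X,\Omega_p).
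\]

\begin{lemma}\label{lem:compare}
Let $c=g-p$. There is an isomorphism $\wedge^c\cA\cong\Omega_p$ under which, for $c\ge1$, Poincar\'e duality identifies $\delta$ with $\pm\cl$.
\end{lemma}

\begin{proof}
For $a=r+m\in\R\oplus M$, let $\iota_a$ be contraction with $m$ minus left multiplication by $r$. These operators anticommute, and $e^v\iota_ae^{-v}=\iota_{a(\,\cdot\,-v)}$. Send $a_1\wedge\dots\wedge a_c$ to $\iota_{a_1}\cdots\iota_{a_c}$ applied to a generator of $\wedge^gN$. This is an equivariant isomorphism. If the $a_i$ form a basis of the affine functions vanishing on a facet $\sigma$ of weight one, the image is $\pm e^{p_\sigma}n_\sigma$.

The class $\delta(Z)$ lifts to $H^c_{|Z|}(X,\wedge^c\cA)\cong H_p(|Z|,\Omega_p)$. An element of this top homology group is determined by its coefficients at general points of facets. Near such a point, $Z$ is a multiple of the cycle defined by $\prod_i\max(a_i,0)$. Let $\cP_i'$ be the sheaf of functions that are integer multiples of $a_i$ on each side of $\{a_i=0\}$. Then
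\[
0\to\Z a_i\to\cP_i'\to\Z_{\{a_i=0\}}\to0
\]
is a Mayer--Vietoris sequence, whose class is $a_i$ times the Thom class of the hyperplane. The tensor product of these $c$ resolutions maps to \eqref{eq:resolution}. Hence the coefficient is the weight times $a_1\wedge\dots\wedge a_c$, up to a sign depending only on $g$ and $c$.
\end{proof}

Fix a basis $\lambda_1,\dots,\lambda_g$ of $\Lambda$. The cellular complex of the cube decomposition of $X$ is the Koszul complex of the commuting operators
\[
e^{-\lambda_i}-1=-\lambda_i\,u(\lambda_i),\qquad u(v)=\int_0^1e^{-tv}\,dt .
\]
Each $u(\lambda_i)$ is invertible on $\Omega_p$. Rescaling by these units shows that $H_*(X,\Omega_p)$ is the homology of $\wedge^*\Lambda\otimes\Omega_p$, with differential given by \eqref{eq:phi} using the product of $\wedge(\R\oplus N)$. In degree one the identification is
\begin{equation}\label{eq:rescale}
[0,\lambda_i]\otimes\xi\longmapsto\lambda_i\otimes u(\lambda_i)\xi .
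\end{equation}
The differential raises the level by one, so the homology is graded by level.

\begin{remark}
The level zero part of $H_p(X,\Omega_p)$ is the kernel of $\phi$ on $\wedge^p\Lambda\otimes\wedge^pN$, and the level zero part of $\cl$ is the usual tropical cycle class. So Theorem~\ref{thm:bloch} shows that every integral tropical Hodge class on a tropical torus is the class of a cycle with integer weights. The cycle need not be effective or realizable. For divisors this is due to \cite{JRS}, and for rationally triangulable smooth projective varieties with rational coefficients to \cite{AP}.
\end{remark}

\subsection{Trivial one-cycles}
Let $X$ be a Jacobian of dimension $g\ge2$. Put
\[
H=H_1(X,\Omega_1)=\bigoplus_kH^{(k)},\qquad H'=H_1(X,\Omega_2).
\]
Then $H^{(1)}$ is a subgroup of $J$, the groups $H^{(k)}$ with $k\ge2$ are $\Q$-vector spaces, and the level zero part of $H'$ is $K$. Multiplication gives a map $\R\otimes H'\to H$ that raises the level by one.

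Let $I_{\alg}\subset I_{\df}\subset H$ be the groups of classes of algebraically trivial and deformation trivial cycles. By Theorem~\ref{thm:bloch}, $\cl$ is surjective and its kernel consists of algebraically trivial cycles. Thus $H/I_{\alg}$ and $H/I_{\df}$ are the groups of $1$-cycles modulo the two equivalences.

Let $Y=V_Y/\Lambda_Y$ be a Jacobian, with $V_Y=\R\otimes N_Y$. Call a homomorphism $\kappa\colon N_Y\to H'$ \emph{admissible} if the induced map $V_Y\to\R\otimes H'\to H$ vanishes on $\Lambda_Y$. It then defines a subgroup $\kappa(Y)\subset H$.

\begin{proposition}\label{prop:families}
The group $I_{\df}$ is the image of $\R\otimes H'$. The group $I_{\alg}$ is generated by the subgroups $\kappa(Y)$ with $\kappa$ admissible.
\end{proposition}

\begin{proof}
Let $W$ be a family over $S$. Subdivide so that each cell maps onto a vertex or an edge. Over an oriented edge $\epsilon$ with coordinate $s$, each $2$-cell $\tau$ is a possibly degenerate trapezoid. Its weighted bivector is $(\partial_s+u_\tau)\wedge n_\tau$, where $n_\tau\in N$ is the weighted direction of the slice $\tau_s$, $u_\tau\in N_\Q$, and $u_\tau\wedge n_\tau\in\wedge^2N$. For $p_\tau\in\tau_0$ we have
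\[
\cl(W_s)=\Big[\sum_\tau\tau_s\otimes e^{p_\tau}n_\tau\Big]+s\Big[\sum_\tau\tau_s\otimes e^{p_\tau}u_\tau n_\tau\Big].
\]
Along a side shared by several trapezoids, we may choose $p_\tau$ and $u_\tau$ to be the initial point and the velocity of that side. Balancing there says that $\sum\pm n_\tau=0$. So both sums are cycles, and the trapezoids give homologies between their values for different $s$. Hence $\cl(W_s)-\cl(W_0)=s\,v_\epsilon$, where $v_\epsilon\in H'$ is the second bracket. This proves one inclusion for $I_{\df}$.

Next take the part of $W$ over a small star of a vertex of $S$, and project its cells and their bivectors to $X$. This gives a $2$-chain $\sum\sigma\otimes e^{p_\sigma}n_\sigma$ with coefficients in $\Omega_2$. By balancing, its boundary represents the sum of the $v_\epsilon$ over the outgoing edges. So this sum is zero. If $S$ is compact, the $v_\epsilon$ therefore define a homomorphism $\kappa\colon H^1(S,\Z)\to H'$ with $\kappa(x_\epsilon)=v_\epsilon$. It is admissible because $\cl(W_s)$ returns to its value around every loop. Thus $\cl(W_s)-\cl(W_{s'})\in\kappa(\Jac(S))$.

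Conversely, let $Y=\Jac(S)$ and let $\kappa$ be admissible. Put $c=g-1$, so that $H=H^c(X,\wedge^c\cA)$ and $H'=H^c(X,\wedge^{c-1}\cA)$. Rescaling as in Section~\ref{sec:koszul}, we compute $H^*(X\times Y,\wedge^c\cA)$ by the complex
\[
\wedge^*(\Lambda\oplus\Lambda_Y)^\vee\otimes\wedge^c(\R\oplus M\oplus M_Y),\qquad d=\sum\lambda^\vee\wedge\partial_\lambda .
\]
The sum runs over bases of $\Lambda$ and $\Lambda_Y$. The derivation $\partial_\lambda$ sends an affine function to its derivative along $\lambda$. Restriction to $X\times\{y\}$ kills $\Lambda_Y^\vee$ and evaluates $M_Y$ at $y$.

Write $\kappa=\sum m_j\otimes\kappa_j$, with $m_j\in M_Y$ and $\kappa_j$ cocycles on $X$. Let $\mu_i$ be the chosen basis of $\Lambda_Y$. Admissibility gives cochains $\eta_i$ on $X$ with $d\eta_i=\sum_jm_j(\mu_i)\wedge\kappa_j$. Then
\[
w=\sum_jm_j\wedge\kappa_j+\sum_i\mu_i^\vee\wedge\eta_i
\]
is a cocycle, where $m_j$ is multiplied into the coefficients. Its restriction to $X\times\{y\}$ is $\pm\kappa(y)$.

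By Theorem~\ref{thm:bloch}, $w=\delta(\xi)$ for a global section $\xi$ of $\cP^c/\cA\cP^{c-1}$ on $X\times Y$. Pull $\xi$ back to $X\times S$ by the Abel--Jacobi map $\psi_S$, and intersect with the fundamental cycle. By (P3) this is a well-defined family $W$. By commutativity of intersections, $W_s$ is the cycle defined by the restriction of $\xi$ to $X\times\{\psi_S(s)\}$. Restriction is a morphism of the resolutions \eqref{eq:resolution}, so $\cl(W_s)=\pm\kappa(\psi_S(s))$. Since $\psi_S(S)$ generates $Y$, we get $\kappa(Y)\subset I_{\alg}$.

For $I_{\df}$, apply the same argument on $X\times\R$ to $w=s\wedge\kappa_0$, where $s$ is the coordinate of $\R$ and $\kappa_0$ represents any class in $H'$. Then restrict the family to a bounded interval.
\end{proof}

\begin{proposition}\label{prop:graded}
The subgroups $I_{\alg}$ and $I_{\df}$ are graded and divisible. Their parts of level one are $J_{\alg}$ and $J_{\df}$.
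\end{proposition}

\begin{proof}
The graded components of an admissible map are admissible. So everything follows from Proposition~\ref{prop:families}, except the inclusion $J_{\alg}\subset I_{\alg}$. For this it suffices to show that $J_{\alg}$, with the integral structure given by $K$, is a quotient of a Jacobian.

The duality between $\Lambda$ and $N$ gives an integral pairing between $\wedge^2\Lambda\otimes N$ and $\Lambda\otimes\wedge^2N$. Over $\R$ it is the inner product induced by $Q$, composed with the flip. The space $K_\R$ lies in the kernel of the wedge map to $\wedge^3V$, where $\phi$ is the flip. Hence the tangent space of $J_{\alg}$ has an inner product that pairs its two lattices integrally.

Take the Voronoi decomposition of the period lattice for this inner product. Weight each edge by the lattice volume of the dual Delaunay facet. By Minkowski's relation, the $1$-skeleton is balanced. It descends to a connected effective $1$-cycle on $J_{\alg}$ whose edge directions span the tangent space. If $J_{\alg}\neq0$, this cycle is the image of a balanced map from a tropical curve $S$, and $\Jac(S)\to J_{\alg}$ is surjective.
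\end{proof}

\section{The order of the Ceresa cycle}\label{sec:order}

Use the fundamental cycles $\lambda_e$ as the basis of $\Lambda$.

\begin{lemma}\label{lem:components}
There are classes $\gamma_k\in H^{(k)}$ with $\cl(C_n)=\sum_kn^{k+2}\gamma_k$ for all $n\in\Z$, and $2\gamma_1=\nu$.
\end{lemma}

\begin{proof}
Contract the lifted spanning tree to the origin of $V$. This shows that $\cl(C_n)$ is represented by $\sum_{e\notin T}[0,n\lambda_e]\otimes e^{np_{e^-}}nx_e$. Under \eqref{eq:rescale}, the chain $[0,n\lambda_e]\otimes\xi$ becomes $\lambda_e\otimes n\,u(n\lambda_e)\xi$. Since $\lambda_ex_e=(p_{e^-}-p_{e^+})x_e$, we obtain
\[
\cl(C_n)=n^2\sum_{e\notin T}\lambda_e\otimes\Big(\int_0^1e^{n((1-t)p_{e^-}+tp_{e^+})}\,dt\Big)x_e .
\]
Now separate the levels.
\end{proof}

The next lemma is the tropical form of a standard computation with tautological cycles; compare \cite{Beauville,Polishchuk}.

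\begin{lemma}\label{lem:psi}
There is an endomorphism $\Psi$ of the group of $1$-cycles on $X$ that preserves algebraic and deformation triviality, such that $\Psi(C_n)$ is algebraically equivalent to $n(C_n+C_1-C_{n+1})$ for all $n$.
\end{lemma}

\begin{proof}
Let $\theta(v)=\max_{\lambda\in\Lambda}\big(Q(\lambda,v)-\frac12Q(\lambda,\lambda)\big)$, and put $\beta(v,w)=\theta(v+w)-\theta(v)-\theta(w)$. The function $\beta-Q$ is periodic in both variables, so $\beta$ defines a Cartier divisor $\mathcal L$ on $X\times X$. Let $\mu$ be the addition map, and put
\[
\Psi(Z)=\mu_*\big(\mathcal L\cdot(Z\times C_1)\big).
\]
The same formula applies to families and commutes with taking fibers. So $\Psi$ preserves both kinds of triviality.

For a point $a$ of the universal cover of $\Gamma$, let $\delta_a$ be the $1$-chain on $\Gamma$ traced by the path from the base point to $a$. Let $h(a,b)$ be the $L^2$ inner product of $\delta_a$ and $\delta_b$. This is a PL function, and $h(a,b)-Q(\psi(a),\psi(b))$ is invariant under deck transformations, where $\psi$ is lifted to $V$. Hence $\beta(n\psi(a),\psi(b))-nh(a,b)$ is a PL function on $\Gamma\times\Gamma$.

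For fixed $b$, the derivative of $h$ in $a$ is $\delta_b$, and symmetrically. So the divisor of $h$ descends to $\Gamma\times\flat+\flat\times\Gamma-\Delta$, where $\Delta$ is the diagonal. The pullback of $\mathcal L$ by $(n\psi,\psi)$ is therefore $n$ times this divisor plus a principal divisor. Push forward by $(a,b)\mapsto n\psi(a)+\psi(b)$ and use the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $I$ be $I_{\alg}$ or $I_{\df}$. We have $\cl(\Cer(\Gamma))=\nu+2\gamma_3+2\gamma_5+\cdots$. If $m$ times this class lies in $I$, then $m\nu\in I$, because $I$ is graded.

Conversely, suppose that $m\nu\in I$ with $m\ne0$. Then $\gamma_1=0$ in $(H/I)\otimes\Q$. In this vector space, Lemmas~\ref{lem:components} and~\ref{lem:psi} give the polynomial identity
\[
\sum_kn^{k+2}\Psi(\gamma_k)=n\sum_k\big(n^{k+2}+1-(n+1)^{k+2}\big)\gamma_k .
\]
Its coefficient of $n^3$ reads
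\[
0=\Psi(\gamma_1)=-\sum_{k\ge1}\binom{k+2}{2}\gamma_k .
\]
Since $I$ is graded, each $\gamma_k$ with $k\ge1$ is torsion modulo $I$. For $k\ge2$, the group $I\cap H^{(k)}$ is a divisible subgroup of a $\Q$-vector space, so $\gamma_k\in I$. Hence $m\cl(\Cer(\Gamma))\in I$. With Proposition~\ref{prop:graded}, this proves (1) and the first equivalence in (2).

The space $K_\R$ is the kernel of
\[
1\otimes\phi\colon\R\otimes\Lambda\otimes\wedge^2N\to\R\otimes\R\otimes\wedge^3N .
\]
Up to sign, the antisymmetric part of this map is the differential of $\wedge^*\Lambda\otimes\Omega_1$. So it vanishes on $\nu$ and on $\phi(\wedge^2\Lambda\otimes N)$. The symmetric part is $\lambda\otimes v\wedge n\mapsto\lambda\wedge v\wedge n$. It sends $\nu$ to $2\alpha$, and $\phi(\lambda\wedge\lambda'\otimes n)$ to $-2\lambda\wedge\lambda'\wedge n$. Thus $m\nu\in J_{\df}$ if and only if $m\alpha\in\Pi$.

If the lengths are rational, then $\phi$ is defined over $\Q$. Hence $J_{\df}$ is closed and equals $J_{\alg}$, and $\nu$ is a torsion point of $J$.
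\end{proof}

\begin{example}\label{ex:K4}
Let $G=K_4$, with $T$ the star at $\flat$. Its edges have lengths $a_1,a_2,a_3$, and the opposite edges have lengths $b_1,b_2,b_3$ and vectors $x_1,x_2,x_3$. Orient the latter cyclically. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, we have
\[
p_i=a_i(x_k-x_j),\qquad\lambda_i=(b_i+a_j+a_k)x_i-a_kx_j-a_jx_k .
\]
Identify $\wedge^3N$ with $\Z$. Then $\alpha=a_1a_2+a_2a_3+a_3a_1$, and $\Pi$ is generated by the six elements
\begin{equation}\label{eq:K4periods}
\alpha+a_ib_i,\qquad\alpha+b_jb_k+b_j(a_i+a_j)+b_k(a_i+a_k).
\end{equation}
If all lengths are $1$, then $\alpha=3$ and $\Pi=4\Z$. So the Ceresa cycle has order $4$ modulo algebraic equivalence. If instead $b_1=2$, then $\Pi$ contains $4$ and $5$, and the Ceresa cycle is algebraically trivial. This curve is not of hyperelliptic type.
\end{example}

\section{Excluded minors}\label{sec:minors}

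\begin{lemma}\label{lem:infinite}
If $\Gamma$ has independent lengths and a $K_4$ or $L_3$ minor, then $\alpha\notin\Q\Pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minor}, we may assume that $G$ is $K_4$ or $L_3$, with independent lengths. For $K_4$, suppose that $\alpha$ is a rational combination of the elements \eqref{eq:K4periods}. The monomials $b_jb_k$ and $a_ib_i$ force all coefficients to vanish, which is absurd.

For $L_3$, take $T$ to consist of the edges of lengths $a_1$ and $a_3$, with $\flat$ their common vertex. Then $\alpha=\pm a_1a_3\,x_1\wedge x_3\wedge z$. Substitute $b_i\mapsto-a_i$ in \eqref{eq:L3}. Each $\lambda_i$ with $i\ge1$ becomes $a_iz$, so the image of $\Pi$ is annihilated by wedging with $\lambda_0$. But $\lambda_0\wedge\alpha=\pm a_1a_2a_3\,x_1\wedge x_2\wedge x_3\wedge z\ne0$.
\end{proof}

\begin{lemma}\label{lem:HET}
If $\Gamma$ is of hyperelliptic type, with any lengths, then $\Cer(\Gamma)$ is deformation trivial.
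\end{lemma}

\begin{proof}
Contracting a separating edge does not change $C_1$, and changing the base point translates it. Let $e,f$ be a separating pair, oriented so that $x_e=x_f$. Replacing their lengths by $\ell_e-s$ and $\ell_f+s$ leaves $\Lambda$ unchanged, and translates one side of the cut by $\pm sx_e$. These curves form a family over an open interval containing $[0,\ell_e]$, if a segment of negative length is given negative weight. By Theorem~\ref{thm:corey}, $C_1$ is therefore deformation equivalent to the Abel--Jacobi image of a hyperelliptic curve. When based at a fixed point of the involution, that image equals its negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equivalence of (1) and (2) is Theorem~\ref{thm:corey}, and (1) clearly implies (3). A $K_4$ or $L_3$ minor lies in a block, whose Jacobian is a quotient of $\Jac(\Gamma)$. So Proposition~\ref{prop:pirola} shows that (3) implies (2), and it also gives the last assertion. Lemma~\ref{lem:HET} shows that (1) implies (4), which implies (5). Finally, (5) implies (2) by Theorem~\ref{thm:B} and Lemma~\ref{lem:infinite}.
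\end{proof}

For rational lengths, (5) always holds by Theorem~\ref{thm:B}. So does (3): by the theory of elementary divisors, $\Jac(\Gamma)$ is then isomorphic as a tropical torus to the Jacobian of a bouquet of circles.

For Theorem~\ref{thm:C} we must compute $J_{\alg}$. The argument imitates the use of monodromy in Hodge theory. For $v\in V$, write $v\wedge\omega=\sum_{e\notin T}\lambda_e\otimes v\wedge x_e$.

\begin{lemma}\label{lem:sp}
If $\Gamma$ is $2$-connected of genus $g\ge3$ and has independent lengths, then $J_{\alg}$ is contained in the image of $V\wedge\omega$.
\end{lemma}

\begin{proof}
Let $E=\Lambda_\R\oplus N_\R$ be the formal direct sum, with the symplectic form given by duality. Identify $\mathfrak{sp}(E)$ with $\Sym^2E$. Up to nonzero scalars in each degree, $\phi$ is the action of $\sum\ell_ex_e^2$ on $\wedge^3E$. It is the raising operator of an $\mathfrak{sl}_2$-triple for which $\Lambda_\R$ and $N_\R$ have weights $-1$ and $1$.

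Let $U''\subset K_\R$ be the tangent space of $J_{\alg}$, and let $U'\subset(\wedge^2\Lambda\otimes N)_\R$ be its preimage under $\phi$. Both are defined over $\Q$. By independence of the lengths, each $x_e^2$ maps $U'$ into $U''$ and kills $U''$. Moreover $U'$ has weight $-1$ and is killed by $\phi^2$. So $U=U'\oplus U''$ is a sum of standard representations of $\mathfrak{sl}_2$.

The stabilizer $\mathfrak g\subset\mathfrak{sp}(E)$ of $U$ thus contains this $\mathfrak{sl}_2$ and all $x_e^2$. Conjugating by the Weyl element, it contains all $\bar x_e^2$, where $\bar x_e\in\Lambda_\R$ corresponds to $x_e$ under $Q$. The vectors $x_e,\bar x_e$ span $E$. Since $G$ is $2$-connected, the graph joining two of them when they pair nontrivially is connected. Use the identities
\[
[u^2,w^2]=4\langle u,w\rangle uw,\qquad[uv,w^2]=2\langle u,w\rangle vw+2\langle v,w\rangle uw
\]
and induction on distance in this graph. They show that $\mathfrak g$ contains all products of two of these vectors, so $\mathfrak g=\mathfrak{sp}(E)$.

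Now $\wedge^3E$ is the sum of two nonisomorphic irreducible representations, $E\wedge\omega$ and the primitive part. The latter contains $\wedge^3N_\R$, which $U$ does not. Hence $U\subset E\wedge\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $G$ has no $K_4/e$ minor. In a block of genus at least $2$, choose vertices $u,v$ joined by at least three internally disjoint paths, and take a maximal such collection. If it is not the whole block, there is an ear attached to it whose ends are not $\{u,v\}$. If both ends lie on one path, we get a $K_4/e$ minor, and otherwise we get a $K_4$ minor. So every block is an edge, a cycle, or a union of internally disjoint paths between two vertices. In each case its image in $\Jac(\Gamma)$ is symmetric about a point. Since translates are algebraically equivalent, $\Cer(\Gamma)$ is algebraically trivial.

Now suppose that $G$ has a $K_4/e$ minor and that $\Cer(\Gamma)$ has finite order. Projecting to the Jacobian of a block, we may assume that $G$ is $2$-connected. By Theorem~\ref{thm:B} and Lemma~\ref{lem:sp},
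\begin{equation}\label{eq:torsion}
\nu\in V\wedge\omega+\phi\big((\wedge^2\Lambda\otimes N)_\Q\big).
\end{equation}
By Lemma~\ref{lem:minor}, the same holds for $K_4/e$ with independent lengths. The condition does not depend on $T$ or $\flat$, as a change of these alters $\nu$ by a rational period and an element of $V\wedge\omega$. Indeed, $\nu$ is the level one part of $\cl(\Cer(\Gamma))$, and translation by $v$ multiplies classes by $e^v$.

Orient $K_4/e$ cyclically, starting at its $4$-valent vertex $\flat$. The first pair of edges has vectors $x_1,z-x_1$. The single edge has vector $z$ and length $d$. The last pair has vectors $x_2,z-x_2$. Let $T$ consist of the single edge and the edge with vector $x_1$, and let $a$ be the length of the latter. Then
\[
\nu=ax_1\wedge\omega+d\,\kappa,\qquad\kappa=\lambda\otimes z\wedge x_2,
\]
where $\lambda$ is the cycle formed by the last pair. By \eqref{eq:torsion}, $d\kappa-\phi(\eta)\in V\wedge\omega$ for some rational $\eta$.

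Apply to the coefficients a $\Q$-linear map $\R\to\R$ that kills $d$ and fixes the other lengths. We get $\phi_0(\eta)\in V\wedge\omega$, where $\phi_0$ belongs to the curve with the single edge contracted. The real extension of $\phi_0$ is invertible and maps $\Lambda_\R\wedge\omega$ onto $V\wedge\omega$. Hence $\eta\in\Lambda_\R\wedge\omega$. Therefore $\phi(\eta)$, and so $\kappa$, lies in $V\wedge\omega$. But a nonzero tensor $v\wedge\omega\in\Lambda_\R\otimes_\R\wedge^2_\R V$ has rank $2$, while $\kappa$ has rank $1$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} L. Allermann and J. Rau, \emph{First steps in tropical intersection theory}, Math. Z. \textbf{264} (2010).

\bibitem{ACM} O. Amini, D. Corey, and L. Monin, \emph{Tropical Abel--Jacobi theory}, arXiv:2504.14415.

\bibitem{AP} O. Amini and M. Piquerez, \emph{Tropical Clemens--Schmid sequence and existence of tropical cycles with a given cohomology class}, preprint (2020).

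\bibitem{Beauville} A. Beauville, \emph{Algebraic cycles on Jacobian varieties}, Compos. Math. \textbf{140} (2004).

\bibitem{Brion} M. Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. \textbf{36} (1996).

\bibitem{Ceresa} G. Ceresa, \emph{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. \textbf{117} (1983).

\bibitem{Corey} D. Corey, \emph{Tropical curves of hyperelliptic type}, arXiv:1910.10239.

\bibitem{CEL} D. Corey, J. Ellenberg, and W. Li, \emph{The Ceresa class: tropical, topological, and algebraic}, arXiv:2009.10824.

\bibitem{CL} D. Corey and W. Li, \emph{The Ceresa class and tropical curves of hyperelliptic type}, arXiv:2204.06316.

\bibitem{Corradini} A. Corradini, \emph{Algebraic Lagrangian cobordisms, flux and the Lagrangian Ceresa cycle}, arXiv:2501.12850.

\bibitem{Francois} G. Fran\c{c}ois, \emph{Cocycles on tropical varieties via piecewise polynomials}, arXiv:1102.4783.

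\bibitem{GS} A. Gross and F. Shokrieh, \emph{Tautological cycles on tropical Jacobians}, arXiv:1910.07165.

\bibitem{JRS} P. Jell, J. Rau, and K. Shaw, \emph{Lefschetz $(1,1)$-theorem in tropical geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018).

\bibitem{KP} E. Katz and S. Payne, \emph{Piecewise polynomials, Minkowski weights, and localization on toric varieties}, Algebra Number Theory \textbf{2} (2008).

\bibitem{Pirola} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. \textbf{59} (1989).

\bibitem{Polishchuk} A. Polishchuk, \emph{Universal algebraic equivalences between tautological cycles on Jacobians of curves}, Math. Z. \textbf{251} (2005).

\bibitem{Ritter} C. Ritter, \emph{The Ceresa period from tropical homology}, arXiv:2405.07402.

\bibitem{Zharkov} I. Zharkov, \emph{$C$ is not equivalent to $C^-$ in its Jacobian: a tropical point of view}, arXiv:1305.4595.

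\end{thebibliography}

\end{document}
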